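\documentclass[11pt,reqno]{amsart}
\numberwithin{equation}{section}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\red}{\mathrm{r}}
\newcommand{\II}{\mathrm{II}_1}
\newcommand{\Zt}{\Z \big[ \tfrac{1}{3} \big]}

\begin{document}

\title[A crossed product with no anti-automorphism]{A Crossed Product
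of a UHF Algebra with no Anti-automorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Phillips and Viola that some
simple separable unital exact C*-algebra $D$ is not isomorphic to its
opposite. Our example is the reduced crossed product of the
$3^{\infty}$~UHF algebra by an explicit action of $\Z_9 * \Z_9$. It has
all the additional properties in their theorem: a unique tracial state,
which determines the order on projections, stable finiteness,
approximate divisibility, real rank zero, stable rank one, and
absorption of the $3^{\infty}$~UHF algebra and the Jiang-Su algebra.
Its invariants are $K_0 (D) \cong \Zt$, $K_1 (D) = 0$, and
$W (D) \cong \Zt_{+} \sqcup (0, \infty)$. The proof does not use
Connes' invariant $\chi$ or any earlier example of an algebra different
from its opposite. It also shows that the original algebra of Phillips
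and Viola has no anti-automorphism.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

An anti-automorphism of a C*-algebra $A$ is a complex linear bijection
$\Phi \colon A \to A$ which preserves adjoints and satisfies
$\Phi (x y) = \Phi (y) \Phi (x)$. Equivalently, it is an isomorphism
from $A$ to the opposite algebra $A^{\op}$.

Connes found the first factors with no anti-automorphism \cite{C2, C1},
and Phillips obtained a simple separable C*-algebra with none as a
subalgebra of one of them~\cite{Ph}. Phillips and Viola~\cite{PV1} then
proved that there is a simple separable unital \emph{exact} C*-algebra
$D$ with $D \not\cong D^{\op}$ and with the following further
properties. It has a unique tracial state, and this state determines the
order on projections over~$D$. It is stably finite and approximately
divisible, has real rank zero and stable rank one, and absorbs the
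$3^{\infty}$~UHF algebra and the Jiang-Su algebra. Finally,
\[
K_0 (D) \cong \Zt, \qquad K_1 (D) = 0, \qquad
W (D) \cong \Zt_{+} \sqcup (0, \infty),
\]
where $K_0 (D)$ has the usual order and $[1] = 1$. This paper gives a
shorter proof of the whole of that theorem.

The difficult step in \cite{PV1} is quoted from work of
Viola~\cite{Vi}. She shows that a certain factor $M$ has no
anti-automorphism by computing $\chi (M) \cong \Z_9$ from Connes' exact
sequence and extracting a nonreal scalar from the subgroup of order
three. (We write $\Z_n = \Z / n \Z$.) This method is extended
in~\cite{PV2}. Recently Moradi found a different one, which recovers a
bundle of C*-algebras from the kernel of the map between a maximal and a
minimal tensor product~\cite{M1}. Tensoring the algebra of his Theorem~C
with the $3^{\infty}$~UHF algebra gives a second proof of the theorem
above. That proof uses property~(T), the Dadarlat-Pennig characteristic
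classes of a bundle over a $15$-dimensional torus, and an inductive
limit construction. Moradi also obtains purely infinite
examples~\cite{M1} and a nuclear example, which does not absorb the
Jiang-Su algebra~\cite{M2}. We do not recover those results.

Our algebra is
\[
D = B \rtimes_{\red} (\Z_9 * \Z_9),
\]
where $B$ is the $3^{\infty}$~UHF algebra and both generators act by the
same automorphism~$\beta$. This automorphism has nontrivial obstruction
in the sense of Connes~\cite{C3}: there is a unitary $v$ with
$\beta^3 = \Ad (v)$ and $\beta (v) = e^{2 \pi i / 3} v$. Let
$R \subseteq M$ be the tracial weak closures of $B \subseteq D$, and
suppose that $\Phi$ is an anti-automorphism of~$M$. We find an
irreducible $R$-$\Phi (R)$ subbimodule of $L^2 (M)$, and compress to it
a left and a right translation by group elements. The resulting operator
commutes with its own cube, and this forces $-1$ to be a square
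modulo~$3$.

The use of the obstruction to distinguish an algebra from its opposite
is Connes' idea. The closest antecedent of our argument is Popa's
paper~\cite{P2}. There, spectral gap is used to recover obstructions of
group kernels from certain McDuff factors, and factors with no
anti-automorphism are obtained from $\Z^3$-kernels. (See also \cite{CJP}
for a categorical invariant of similar factors.) Our construction of the
bimodule is a concrete version of Lemmas 2.4 and~3.2 and Theorem~3.5
of~\cite{P2}, and uses the averaging argument of Section~2 of~\cite{P1}.
We prove what we need directly. What we add is the presentation as a
crossed product by a free product, together with the compression
argument. This presentation reduces the spectral gap to a remark on
centralizers. It also gives simplicity, the trace, and the K-theory
without use of the Rokhlin property.

Section~\ref{S:Def} states the general results we quote. We construct
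$D$ in Section~\ref{S:Con}, prove that $D \not\cong D^{\op}$ in
Section~\ref{S:Main}, and compute its invariants in Section~\ref{S:K}.
The proof is complete at that point. Section~\ref{S:PV} applies the same
argument to the algebra of~\cite{PV1}, and Section~\ref{S:Open} poses a
question.

\section{Definitions and known results}\label{S:Def}

Throughout, $\omega = e^{2 \pi i / 3}$. If $M$ is a finite von Neumann
algebra with a given faithful normal tracial state $\tau$, then
$\| x \|_2 = \tau (x^* x)^{1/2}$, and $E_S$ is the trace preserving
conditional expectation onto a von Neumann subalgebra~$S$.

\begin{definition}
Let $R$ and $S$ be $\II$ subfactors of a $\II$ factor $M$. An
\emph{$R$-$S$ subbimodule} is a closed subspace $X \subseteq L^2 (M)$
with $R X S \subseteq X$. It is \emph{left finite} if it has finite
Murray-von Neumann dimension over $R$, and \emph{right finite} if it has
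finite dimension over~$S$. It is \emph{irreducible} if $X \neq 0$ and
only scalar operators on $X$ commute with both actions.
\end{definition}

\begin{remark}\label{R:Dim}
We need two standard facts about dimension.
\begin{enumerate}
\item\label{R:Dim:1}
Let $e$ be the projection of $L^2 (M)$ onto $L^2 (S)$. The commutant
$\langle M, e \rangle$ of the right action of $S$ has a faithful normal
semifinite trace with $\Tr (x e y) = \tau (x y)$ for $x, y \in M$. The
trace of a projection is the dimension of its range over~$S$.
See Appendix~F of~\cite{BO}.
\item\label{R:Dim:2}
A nonzero subbimodule $X$ which is both left and right finite contains
an irreducible one. Indeed, $R$ has finite index in the commutant of the
right action of $S$ on $X$, so its relative commutant there is finite
dimensional (Corollary~2.2.3 of~\cite{J2}).
\end{enumerate}
\end{remark}

The other results we quote are used only for the C*-algebraic properties
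of~$D$.

\begin{theorem}\label{T:Free}
Let $G_1$ and $G_2$ be finite groups of order at least $3$, and let
$\Gamma = G_1 * G_2$ act on a separable unital C*-algebra~$B$.
\begin{enumerate}
\item\label{T:Free:1}
{\textup{(de la Harpe and Skandalis~\cite{HS}.)}}
If $B$ is simple and has a unique tracial state, then the same holds for
$B \rtimes_{\red} \Gamma$.
\item\label{T:Free:2}
{\textup{(Pimsner~\cite{Pi}.)}}
There is a six term exact sequence
\[
\cdots \to K_i (B) \to K_i (B \rtimes G_1) \oplus K_i (B \rtimes G_2)
\to K_i (B \rtimes_{\red} \Gamma) \to K_{1 - i} (B) \to \cdots.
\]
The maps into and out of the direct sum are induced by the inclusions,
with a minus sign on one component of the first.
\end{enumerate}
\end{theorem}

We write $V (A)$ for the Murray-von Neumann semigroup of $A$ and $W (A)$
for its Cuntz semigroup. The next theorem collects general results which
are also used in~\cite{PV1}.

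\begin{theorem}\label{T:UHF}
Let $A$ be a simple separable unital exact C*-algebra with a unique
tracial state $\tau$. Suppose $A \cong A \otimes U$ for an infinite
dimensional UHF algebra~$U$. Then $A$ is stably finite and approximately
divisible, absorbs the Jiang-Su algebra, and has stable rank one and
real rank zero. Projections $p$ and $q$ over $A$ with
$\tau (p) < \tau (q)$ satisfy $p \precsim q$. Moreover,
$W (A) \cong V (A) \sqcup (0, \infty)$, where for $\eta \in V (A)$ and
$\mu \in (0, \infty)$ one has
\[
\eta + \mu = \tau (\eta) + \mu, \qquad
\eta \leq \mu \Leftrightarrow \tau (\eta) < \mu, \qquad
\mu \leq \eta \Leftrightarrow \mu \leq \tau (\eta).
\]
\end{theorem}

\begin{proof}
The trace is faithful, so $A$ is stably finite. Approximate divisibility
and absorption of the Jiang-Su algebra pass from $U$ to $A \otimes U$
(Corollary~6.3 of~\cite{JS} gives the latter for~$U$). Stable rank one
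is Corollary~6.6 of~\cite{R1}. By~\cite{Ha}, $\tau$ is the only
normalized quasitrace. The last three assertions therefore follow from
Theorem~7.2 of~\cite{R2}, Corollary~3.9(b) of~\cite{BKR}, and
Corollary~5.7 of~\cite{BPT}, respectively.
\end{proof}

\section{The construction of the C*-algebra
$D = B \rtimes_{\red} \Gamma$}\label{S:Con}

We first list what will be needed of the automorphism~$\beta$.

\begin{definition}\label{D:Adm}
Let $B$ be an infinite dimensional UHF algebra. We call
$\beta \in \Aut (B)$ \emph{admissible} if:
\begin{enumerate}
\item\label{D:Adm:1}
There is a unitary $v \in B$ with $v^3 = 1$, $\beta^3 = \Ad (v)$, and
$\beta (v) = \omega v$.
\item\label{D:Adm:2}
There are unital C*-subalgebras
$B_1 \subseteq F_1 \subseteq B_2 \subseteq F_2 \subseteq \cdots$, with
dense union and with $v \in B_1$, such that $F_n$ is a full matrix
algebra, $\beta (B_n) = B_n$, and the center of $B_n$ contains a unitary
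$v_n$ with $\beta (v_n) = \omega v_n$.
\end{enumerate}
In particular, $\beta^9 = \id$.
\end{definition}

The following is an instance of a standard way to realize an obstruction
on a crossed product; compare \cite{J1} and~\cite{EG}.

\begin{definition}\label{D:B}
Set $\zeta = e^{2 \pi i / 9}$ and
$z = \diag (1, \zeta, \ldots, \zeta^8) \in M_9$. Let
\[
U = \bigotimes_{n = 1}^{\infty} M_9, \qquad
\theta = \bigotimes_{n = 1}^{\infty} \Ad (z), \qquad
B = U \rtimes_{\theta^3} \Z_3.
\]
Let $v \in B$ be the canonical unitary, so that $v^3 = 1$ and
$v a v^* = \theta^3 (a)$ for $a \in U$. Define $\beta \in \Aut (B)$ by
$\beta |_U = \theta$ and $\beta (v) = \omega v$.
\end{definition}

\begin{lemma}\label{L:B}
The algebra $B$ is the $3^{\infty}$~UHF algebra, and $\beta$ is
admissible.
\end{lemma}

\begin{proof}
The automorphisms $\beta^3$ and $\Ad (v)$ agree on $U$ and both fix $v$,
so Definition~\ref{D:Adm}(\ref{D:Adm:1}) holds. Let $U_n \subseteq U$ be
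the product of the first $n$ tensor factors, and set
\[
B_n = C^* (U_n, v), \qquad v_n = (z^{\otimes n})^{-3} v.
\]
Then $B_n$ is $\beta$-invariant and is generated by $U_n$ and~$v_n$.
Also $v_n$ commutes with $U_n$, $v_n^3 = 1$, and
$\beta (v_n) = \omega v_n$. Let $y$ be the permutation matrix of
$(1\,2\,3)(4\,5\,6)(7\,8\,9)$, placed in tensor factor $n + 1$. Then
$y^3 = 1$ and $v_n y v_n^* = \omega y$. So $v_n$ and $y$ generate a copy
of $M_3$ which commutes with~$U_n$. Hence $F_n = C^* (B_n, y)$ is
isomorphic to $M_{3^{2 n + 1}}$, and
$B_n \subseteq F_n \subseteq B_{n + 1}$.
\end{proof}

\begin{definition}\label{D:D}
Let $\Gamma = \Z_9 * \Z_9$, and let $\pi \colon \Gamma \to \Z_9$ be the
identity on each free factor. Let $g \in \Gamma$ act on $B$ by
$\beta^{\pi (g)}$, and set $D = B \rtimes_{\red} \Gamma$.
\end{definition}

\begin{proposition}\label{P:D}
The C*-algebra $D$ is simple, separable, unital, and exact, has a unique
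tracial state, and absorbs the $3^{\infty}$~UHF algebra~$U$.
Consequently it has all the properties listed in Theorem~\ref{T:UHF}.
\end{proposition}

\begin{proof}
Theorem~\ref{T:Free}(\ref{T:Free:1}) gives simplicity and uniqueness of
the tracial state. By Fell's absorption principle, $D$ embeds in
$(B \rtimes_{\beta} \Z_9) \otimes_{\min} C^*_{\red} (\Gamma)$. The first
factor is nuclear and the second is exact~\cite{Dy}, so $D$ is exact.

The matrices $z \otimes z$ and $z \otimes 1$ are unitarily equivalent,
since both have every ninth root of unity as an eigenvalue of
multiplicity nine. Grouping the tensor factors of $U$ in pairs, we get
$(U, \theta) \cong (U \otimes U, \, \theta \otimes \id)$. Therefore
$(B, \beta) \cong (B \otimes U, \, \beta \otimes \id)$, and
$D \cong D \otimes U$.
\end{proof}

\section{The C*-algebra $D = B \rtimes_{\red} \Gamma$ has no
anti-automorphism}\label{S:Main}

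We work in the weak closure. For use in Section~\ref{S:PV}, we allow
slightly more general data.

\begin{notation}\label{N:M}
Let $\beta$ be an admissible automorphism of a UHF algebra~$B$. Extend
it to the $\II$ factor $R$ generated by $B$ in its tracial
representation. Let $\Gamma = \Z_9 * H$ for a nontrivial cyclic group
$H$, let $\pi \colon \Gamma \to \Z_9$ be a surjective homomorphism, and
let $\Gamma_0 = \ker (\pi)$. Let $M = R \rtimes \Gamma$ be the von
Neumann algebra crossed product by the action
$g \mapsto \beta^{\pi (g)}$, with canonical trace $\tau$ and canonical
unitaries~$\lambda_g$.
\end{notation}

The first lemma is the usual argument for groups which are not inner
amenable \cite{Ef, Ch}.

\begin{lemma}\label{L:Gap}
There are a finite set $K \subseteq \Gamma_0$ and a constant $c$ such
that
\begin{equation}\label{Eq:Gap}
\| x - E_R (x) \|_2 \leq c \sum_{g \in K} \| [x, \lambda_g] \|_2
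\qquad \text{for all $x \in M$.}
\end{equation}
In particular, an element of $M$ which commutes with $R$ and with
$\lambda_g$ for all $g \in \Gamma_0$ is a scalar, and $M$ is a factor.
\end{lemma}

\begin{proof}
The group $\Gamma_0$ acts trivially on~$R$. So its conjugation
representation on $L^2 (M) \ominus L^2 (R)$ is a multiple of its
conjugation representation on $\ell^2 (\Gamma \setminus \{ 1 \})$. In a
free product of cyclic groups, every nontrivial element has cyclic
centralizer (see Section~4.1 of~\cite{MKS}). This permutation
representation thus has amenable stabilizers, and so is weakly contained
in the regular representation of~$\Gamma_0$. The group $\Gamma_0$ is not
amenable, having finite index in~$\Gamma$. Hence
$L^2 (M) \ominus L^2 (R)$ has no almost invariant vectors. Applied to
the vectors $x - E_R (x)$, this statement is~(\ref{Eq:Gap}).

By~(\ref{Eq:Gap}), an element as in the last sentence of the lemma lies
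in $R$, and hence in the center of~$R$.
\end{proof}

\begin{lemma}\label{L:Q}
Set $Q_n = \{ x \in B_n' \cap R \colon \beta (x) = x \}$. Then:
\begin{enumerate}
\item\label{L:Q:1}
For each $y \in M$, we have $\| [q, y] \|_2 \to 0$ as $n \to \infty$,
uniformly over unitaries $q \in Q_n$.
\item\label{L:Q:2}
$R$ is the linear span of $F_n Q_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The algebra $Q_n$ commutes with the algebra generated by $B_n$ and all
the~$\lambda_g$. The latter algebras increase, and their union is
$\| \cdot \|_2$-dense in~$M$. This proves~(\ref{L:Q:1}).

Since $F_n$ is a full matrix algebra, $R$ is spanned by
$F_n (F_n' \cap R)$, and so by $F_n (B_n' \cap R)$. The algebra
$B_n' \cap R$ is $\beta$-invariant, and $\beta^3 = \Ad (v)$ is trivial
on it. It is therefore spanned by its elements $x$ with
$\beta (x) = \omega^k x$ for some~$k$. Such an element can be written as
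$x = v_n^k (v_n^{-k} x) \in F_n Q_n$. This proves~(\ref{L:Q:2}).
\end{proof}

In the next two lemmas, we assume that $\Phi$ is an anti-automorphism of
$M$, and we set $S = \Phi (R)$. The map $\Phi$ is automatically normal
and trace preserving. ``Subbimodule'' will mean $R$-$S$ subbimodule.
Since $\lambda_g$ normalizes $R$ and $\Phi (\lambda_h)$ normalizes $S$,
each translate $\lambda_g X \Phi (\lambda_h)$ of a subbimodule $X$ is a
subbimodule with the same dimensions.

\begin{lemma}\label{L:Move}
If $X$ and $Y$ are nonzero subbimodules, there are $g \in \Gamma_0$ and
$h \in \Gamma$ such that $\lambda_g X \Phi (\lambda_h)$ is not
orthogonal to~$Y$.
\end{lemma}

\begin{proof}
The closed span of these translates of $X$ is invariant under right
multiplication by $S$ and by all $\Phi (\lambda_h)$, which together
generate~$M$. So it equals $p L^2 (M)$ for a nonzero projection
$p \in M$. It is also invariant under left multiplication by $R$ and by
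$\lambda_g$ for $g \in \Gamma_0$. Lemma~\ref{L:Gap} now gives $p = 1$.
\end{proof}

\begin{lemma}\label{L:Irr}
There is an irreducible subbimodule.
\end{lemma}

\begin{proof}
Applying $\Phi$ to (\ref{Eq:Gap}) gives
$\| x - E_S (x) \|_2 \leq c \sum_{g \in K} \| [x, \Phi (\lambda_g)] \|_2$
for all $x \in M$. By Lemma~\ref{L:Q}(\ref{L:Q:1}), there is $n$ such
that $\| q - E_S (q) \|_2 \leq \frac{1}{2}$ for every unitary
$q \in Q_n$. In the notation of Remark~\ref{R:Dim}(\ref{R:Dim:1}),
\[
\Tr (e q e q^* e) = \| E_S (q) \|_2^2 \geq \tfrac{3}{4}.
\]
So every element $a$ of the weak* closed convex hull of the projections
$q e q^*$ satisfies $0 \leq a \leq 1$, $\Tr (a) \leq 1$, and
$\Tr (e a e) \geq \frac{3}{4}$. This hull is a closed convex subset of
$L^2 (\langle M, e \rangle, \Tr)$. Its unique element of least norm is
fixed under conjugation by the unitaries of $Q_n$, and is nonzero and of
finite trace. A suitable spectral projection $p$ of this element is
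nonzero, commutes with $Q_n$, and has $\Tr (p) < \infty$.

Let $X$ be the closed span of $R p L^2 (M)$, which is a nonzero
subbimodule. By Lemma~\ref{L:Q}(\ref{L:Q:2}), it is the closed span of
$F_n p L^2 (M)$. Its dimension over $S$ is thus at most
$\dim (F_n) \Tr (p)$, so $X$ is right finite.

The same argument for $\Phi^{-1}$ gives a nonzero right finite
$R$-$\Phi^{-1} (R)$ subbimodule. The unitary on $L^2 (M)$ induced by
$\Phi$ reverses products, so it carries this space to a nonzero left
finite $R$-$S$ subbimodule~$Y$. By Lemma~\ref{L:Move}, after translating
$X$ we may assume that the orthogonal projection from $X$ to $Y$ is
nonzero. It is a bimodule map, so its polar decomposition identifies a
nonzero subbimodule of $X$ with a subbimodule of~$Y$. This subbimodule
is both left and right finite. Now apply
Remark~\ref{R:Dim}(\ref{R:Dim:2}).
\end{proof}

\begin{proposition}\label{P:M}
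The factor $M$ of Notation~\ref{N:M} has no anti-automorphism.
\end{proposition}

\begin{proof}
Suppose $\Phi$ is one. Let $X$ be an irreducible subbimodule, and let
$P$ be the projection onto~$X$. Choose $s \in \Gamma$ with
$\pi (s) = 1$, and apply Lemma~\ref{L:Move} to $\lambda_s X$ and~$X$. We
obtain $g, h \in \Gamma$, with $\pi (g) = 1$, such that the operator
\[
T \colon X \to X, \qquad
T \xi = P \big( \lambda_g \xi \Phi (\lambda_h) \big),
\]
is nonzero. Let $j$ be an integer representing $\pi (h)$. Since
$\Phi (y) \Phi (\lambda_h) = \Phi (\lambda_h y)
= \Phi (\lambda_h) \Phi (\beta^j (y))$ for $y \in R$, we have
\begin{equation}\label{Eq:T}
T \big( x \xi \Phi (y) \big) = \beta (x) \, (T \xi) \, \Phi (\beta^j (y))
\qquad \text{for $x, y \in R$ and $\xi \in X$.}
\end{equation}
It follows that $T^* T$ commutes with both actions, and so is a nonzero
scalar. In particular, $T^3 \neq 0$.

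Define a unitary $V$ on $X$ by $V \xi = v \xi \Phi (v^j)$. Both $T^3$
and $V$ satisfy~(\ref{Eq:T}) with $\beta^3 = \Ad (v)$ in place
of~$\beta$. So $V^* T^3$ commutes with both actions, and is a nonzero
scalar. Thus $V$ is a multiple of $T^3$, and $T V = V T$. On the other
hand, taking $x = v$ and $y = v^j$ in~(\ref{Eq:T}) gives
\[
T V = \omega^{1 + j^2} \, V T.
\]
Hence $j^2 \equiv -1 \pmod 3$, which is impossible.
\end{proof}

\begin{theorem}\label{T:Main}
The C*-algebra $D$ of Definition~\ref{D:D} satisfies
$D \not\cong D^{\op}$.
\end{theorem}

\begin{proof}
By Proposition~\ref{P:D}, the canonical trace is the only tracial state
on $D$, and hence also on~$D^{\op}$. An isomorphism $D \to D^{\op}$
would preserve it, and would therefore extend to an isomorphism of the
tracial weak closures. These are $M = R \rtimes \Gamma$ and~$M^{\op}$.
This is excluded by Lemma~\ref{L:B} and Proposition~\ref{P:M}.
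\end{proof}

\section{The K-theory of $D = B \rtimes_{\red} \Gamma$}\label{S:K}

We return to the notation of Definitions \ref{D:B} and~\ref{D:D}.

\begin{proposition}\label{P:K}
The inclusion $B \to D$ is an isomorphism on K-theory. Thus
$K_1 (D) = 0$, and the tracial state induces an order isomorphism
$K_0 (D) \cong \Zt$ which sends $[1]$ to~$1$.
\end{proposition}

\begin{proof}
We first consider the inclusion
$\iota \colon B \to B \rtimes_{\beta} \Z_9$. Let $t$ be the canonical
unitary implementing $\beta$, and set $d = v^* t^3$. Then $d$ commutes
with $B$, $d^3 = 1$, and $t d t^* = \overline{\omega} d$. So the
projection $f = \frac{1}{3} (1 + d + d^2)$ commutes with $B$ and
satisfies
\[
f + t f t^{-1} + t^2 f t^{-2} = 1, \qquad t^3 f = v f.
\]
It follows that $\kappa (b) = b f$ defines an isomorphism from $B$ onto
the full corner $f (B \rtimes_{\beta} \Z_9) f$. Hence
$\kappa_* \colon K_* (B) \to K_* (B \rtimes_{\beta} \Z_9)$ is bijective.
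We have an orthogonal decomposition
\[
\iota (b) = \sum_{k = 0}^{2} t^k \kappa (\beta^{-k} (b)) t^{-k}.
\]
Since $K_1 (B) = 0$ and $\beta$ acts trivially on $K_0 (B) = \Zt$, we
get $\iota_* = 3 \kappa_*$, which is also bijective.

In Theorem~\ref{T:Free}(\ref{T:Free:2}), the map $(\iota_*, - \iota_*)$
is therefore injective in both degrees, and $K_* (D)$ is its cokernel.
Either summand $K_* (B \rtimes_{\beta} \Z_9)$ maps isomorphically onto
this cokernel. So $K_* (B) \to K_* (D)$ is bijective, and the trace
identifies $K_0 (D)$ with $\Zt$. Positive classes have nonnegative
trace, and every element of $\Zt_{+}$ is represented by a projection
over~$B$. This identifies the order.
\end{proof}

\begin{corollary}\label{C:Cu}
We have $W (D) \cong \Zt_{+} \sqcup (0, \infty)$, with addition and
order as in Theorem~\ref{T:UHF}.
\end{corollary}

\begin{proof}
Stable rank one implies cancellation of projections, so
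$V (D) \cong K_0 (D)_{+} \cong \Zt_{+}$. Apply Proposition~\ref{P:D}.
\end{proof}

Proposition~\ref{P:D}, Theorem~\ref{T:Main}, Proposition~\ref{P:K}, and
Corollary~\ref{C:Cu} together prove the theorem stated in the
introduction.

\section{The algebra of Phillips and Viola}\label{S:PV}

Proposition~\ref{P:M} also applies to the particular algebra constructed
in~\cite{PV1}, which we call~$D_0$. We recall its definition, reusing
the letters $B$, $\beta$, and~$v$.

Let $B = \bigotimes_{1}^{\infty} M_3$, with shift endomorphism~$\sigma$.
In the first two tensor factors, set
\[
v = \diag (\omega, \omega^2, 1) \otimes 1, \qquad
u = e_{3,1} \otimes \diag (\omega^2, \omega, 1)
  + (e_{1,2} + e_{2,3}) \otimes 1.
\]
Then $u v u^* = \omega v$. Connes' automorphism
$\beta = \lim_{n} \Ad \big( u \sigma (u) \cdots \sigma^n (u) \big)$
satisfies Definition~\ref{D:Adm}(\ref{D:Adm:1}), by Proposition~1.6
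of~\cite{C3}.

Let $A$ be the reduced free product of three copies of $C ([0, 1])$,
with Lebesgue measure, and $C^* (\Z_3)$, with its canonical trace and
generator~$u_0$. Let $\alpha \in \Aut (A)$ send $u_0$ to
$\overline{\omega} u_0$, the first copy of $C ([0, 1])$ to the second,
the second to the third, and the third to the conjugate by $u_0$ of the
first. Fix a unitary $w \in C^* (u_0 \otimes v)$ with
$w^3 = (u_0 \otimes v)^*$. Then $D_0$ is the crossed product of
$A \otimes B$ by the action of $\Z_3$ generated by
$\Ad (w) \circ (\alpha \otimes \beta)$.

\begin{proposition}
The algebra $D_0$ has a unique tracial state, and its weak closure is
$R \rtimes (\Z_9 * \Z)$ as in Notation~\ref{N:M}. Consequently
$D_0 \not\cong D_0^{\op}$.
\end{proposition}

\begin{proof}
Set $v_n = \sigma^n (v)$, $B_n = C^* (M_3^{\otimes n}, v_n)$, and
$F_n = M_3^{\otimes (n + 1)}$. Then $v_n$ is central in~$B_n$. The
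unitary $\sigma^k (u)$ lies in $B_n$ for $k < n$ and commutes with $B_n$
for $k > n$. Conjugation by $\sigma^n (u)$ fixes $M_3^{\otimes n}$ and
multiplies $v_n$ by~$\omega$. Thus $\beta$ is admissible.

Let $s$ be $w^*$ times the canonical unitary of the crossed product.
These two unitaries commute, so $s^3 = u_0 \otimes v$ and $s^9 = 1$.
Also $s$ implements $\alpha \otimes \beta$. For $x \in A \otimes B_n$,
conjugation by $1 \otimes v_n^*$ multiplies $x s^k$ by~$\omega^k$. So
every tracial state on $D_0$ vanishes on $(A \otimes B) s^k$ for
$k = 1, 2$. The algebra $A$ has a unique tracial state (the corollary on
page~431 of~\cite{Av}), and hence so does $A \otimes B$. The canonical
trace $\tau$ is therefore the only tracial state on~$D_0$.

Write $\Gamma = \Z_9 * \Z = \langle a \rangle * \langle b \rangle$, and
set $\pi (a) = 1$ and $\pi (b) = 0$. Let $h_k$ be the function
$r \mapsto e^{2 \pi i r}$ in the $k$th copy of $C ([0, 1])$. Define a
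unitary representation of $\Gamma$ in $D_0$ by $\lambda_a = s$ and
$\lambda_b = h_1 \otimes 1$. Then $\lambda_g$ implements
$\beta^{\pi (g)}$ on $1 \otimes B$. The kernel $\Lambda$ of $\pi$
modulo~$3$ is the free product of the cyclic groups generated by $a^3$,
$b$, $a b a^{-1}$, and $a^2 b a^{-2}$. These elements are sent to
$u_0 \otimes v$, $h_1 \otimes 1$, $h_2 \otimes 1$, and $h_3 \otimes 1$.
So $1 \otimes B$ and the $\lambda_g$ generate the weak closure of~$D_0$.
Moreover, $\tau ((1 \otimes y) \lambda_g) = 0$ for all $y \in B$ and
$g \neq 1$. For $g \in \Lambda$ this follows from freeness, and for
$g \notin \Lambda$ from the previous paragraph. Hence the weak closure
is $R \rtimes \Gamma$. We conclude as in the proof of
Theorem~\ref{T:Main}.
\end{proof}

\section{An open problem}\label{S:Open}

The algebras $D$ and $D_0$ agree in all the invariants listed in the
introduction, and the same obstruction separates each from its opposite.
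We do not know the answer to the following question.

\begin{question}
Is $D$ isomorphic to $D_0$?
\end{question}

\end{document}
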